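\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{Localizing subcategories on formal schemes by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{parag}[thm]{}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\R}{\boldsymbol{\mathsf{R}}}
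\newcommand{\qc}{\mathsf{qc}}
\newcommand{\qct}{\mathsf{qct}}
\newcommand{\dt}{\otimes^{\boldsymbol{\mathsf{L}}}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\shom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\sext}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\begin{abstract}
Let $\FX$ be a noetherian formal scheme. By a theorem of Alonso,
Jerem\'{\i}as and Souto, the subsets of $\FX$ classify the localizing
$\otimes$-ideals of $\D_\qct(\FX)$, the derived category of complexes with
quasi-coherent torsion homology. We give a short proof, with no assumption of
separation or finite dimension. It consists of a computation of stalks and a
noetherian induction on the support of a coherent sheaf. It does not need
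cohomology with supports in subsets of $\FX$, localization functors or compact
generation, and it does not assume Neeman's theorem for rings, which comes out
as a special case.
\end{abstract}

\maketitle

\section*{Introduction}

A classical way of proving a statement about all coherent sheaves on a
noetherian scheme is to compare a sheaf with a simpler one that agrees with it
at a generic point of its support. The difference between the two has smaller
support, and induction takes care of it. This is Grothendieck's
\emph{d\'evissage} \cite[\S 3.1]{ega3}. The purpose of this paper is to show
that it is enough to classify the localizing $\otimes$-ideals in the unbounded
derived category of a scheme or a formal scheme.

The classification goes back to Neeman \cite[Theorem 2.8]{N}, who showed that
the localizing subcategories of the derived category of a commutative
noetherian ring correspond to the subsets of its spectrum. Alonso,
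Jerem\'{\i}as and Souto \cite[Theorem 4.12]{AJS2} obtained the global version:
on a noetherian formal scheme $\FX$, the subsets of $\FX$ correspond to those
localizing subcategories of $\D_\qct(\FX)$ that are \emph{rigid}, that is,
ideals for the tensor product. This is the result we prove again
(Theorem~\ref{main}).

Its difficult part is that the residue fields generate $\D_\qct(\FX)$. In
\cite{AJS2} this is shown by taking apart an arbitrary unbounded complex. One
first develops the functors $\R\varGamma_Z$ on formal schemes, for $Z$ stable
under specialization, and computes the localization at a point. The piece of a
complex that lives at one point is then analyzed by filtering a K-injective
resolution. Finally the pieces are assembled with Zorn's lemma, using the
theorem that localizing subcategories are stable under arbitrary direct limits
of complexes \cite[Theorems 2.2 and 3.1]{AJS1}.

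Other proofs are available for ordinary schemes. Stevenson
\cite[Corollary 8.13]{St} deduces the result from the theorems of Neeman and
Thomason through a local-to-global principle; see also
\cite[Corollary 5.10]{BHS}. Lank \cite{La} reaches algebraic spaces by descent,
again starting from the affine theorem. Alonso, Jerem\'{\i}as and Loureiro
\cite{AJLo} give a direct deduction of the classification from generation by
residue fields, but they prove generation along the lines just described
\cite[\S 3]{AJLo}.

We avoid taking apart unbounded complexes. It suffices to build the unit of the
tensor product from residue fields, and the unit has bounded homology, so the
question is one about sheaves. A resolution reduces it to coherent sheaves. A
coherent torsion sheaf $\CF$ maps to the skyscraper sheaf defined by its stalk
at a generic point of its support. That skyscraper is a finite extension of
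copies of the residue field, while the kernel and cokernel of the map have
smaller support than $\CF$. This is the whole induction
(Proposition~\ref{gen}). Skyscraper sheaves are defined globally and depend
exactly on their stalk, so there are no derived direct images to compute and
nothing to glue. The only limit of complexes that enters the induction is the
union of the truncations of a resolution. Derived torsion appears once, applied
to $\CO_\FX$ to define the unit, and for an ordinary scheme it does not appear
at all.

The closest precedent for the induction is the proof by Balchin, G\'omez and
Stevenson \cite[Theorem 2.1]{BGS} that the residue fields generate $\D(A)$
whenever the category of modules over the commutative ring $A$ has Gabriel
dimension. They too work with modules rather than complexes, climbing the
transfinite filtration of \cite{Ga} by means of the embeddings
$A/\ip \to \kappa(\ip)$. Our map to a skyscraper sheaf plays the part of these
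embeddings on a formal scheme, and the passage to coherent subsheaves replaces
the Gabriel filtration. The step from generation to classification is not new.
It is the argument with residue fields found in \cite{N}, \cite{AJS2} and
\cite{AJLo}, and we include it in full.

The paper has three sections. The first fixes notation and states the
foundational facts we take for granted. In the second we compute the tensor
product of a complex with a residue field. The third contains the d\'evissage
and the classification. No result of \cite{AJS2} is used.

\section{Notation and basic facts}

\begin{parag}\label{tors}\textbf{Torsion sheaves.}
Throughout, $(\FX,\CO_\FX)$ is a noetherian formal scheme and $\CI$ is an ideal
of definition. Thus $X_n := (\FX,\CO_\FX/\CI^{n+1})$ is a noetherian scheme for
each $n \geq 0$. We write $\CO_x$ for the local ring of $\FX$ at $x$ and
$\kappa(x)$ for its residue field. The support of an $\CO_\FX$-module is the
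set $\Supp\CF := \{x \in \FX \mid \CF_x \neq 0\}$. It is closed when $\CF$ is
coherent.

An $\CO_\FX$-module $\CF$ is a \emph{torsion} sheaf if it equals its submodule
\[
\varGamma'_\FX\CF := \varinjlim_n \shom_{\CO_\FX}(\CO_\FX/\CI^n,\CF).
\]
Let $\CA_\qct(\FX)$ be the category of quasi-coherent torsion sheaves. We need
two of its properties, both familiar for quasi-coherent sheaves on a noetherian
scheme (the case $\CI = 0$); see \cite[\S 5.1]{AJL2}, in particular 5.1.3 and
5.1.4 there.
\begin{enumerate}
\item[(a)] Among $\CO_\FX$-modules, $\CA_\qct(\FX)$ is stable under kernels,
cokernels, extensions, coproducts and direct limits.
\item[(b)] Every sheaf in $\CA_\qct(\FX)$ is the union of its coherent
submodules.
\end{enumerate}
We denote by $\D(\FX)$ the unbounded derived category of all $\CO_\FX$-modules,
and by $\D_\qct(\FX)$ the full subcategory of complexes with homology in
$\CA_\qct(\FX)$.
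\end{parag}

\begin{parag}\label{loc}\textbf{Localizing subcategories.}
A strictly full triangulated subcategory $\CL \subset \D(\FX)$ is
\emph{localizing} if it is closed under coproducts. By \ref{tors}(a),
$\D_\qct(\FX)$ is one, so its localizing subcategories are those of $\D(\FX)$
that it contains. Any such $\CL$ is closed under direct summands, by
Eilenberg's swindle \cite[Remark 1.4]{BN}.

By truncation, a bounded complex lies in $\CL$ if all its terms do, or if all
its homology sheaves do. A bounded above complex $\CP$ with terms in $\CL$ also
lies in $\CL$. Indeed, let $\CP_n$ be the subcomplex formed by the terms of
degree $\geq -n$. Each $\CP_n$ is in $\CL$, and there is an exact sequence
\[
0 \lto \bigoplus_{n \geq 0}\CP_n \xrightarrow{\,1-\mathrm{shift}\,}
\bigoplus_{n \geq 0}\CP_n \lto \CP \lto 0 .
\]
\end{parag}

\begin{parag}\label{tens}\textbf{Tensor products.}
We write $\dt$ for the derived tensor product over $\CO_\FX$, computed with
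K-flat resolutions \cite[\S 5]{Sp}. Recall that K-flatness is preserved by
passing to stalks and by extension of scalars, and that a quasi-isomorphism
between K-flat complexes remains one after tensoring with any module.

For $\CM \in \D(\FX)$, the functor $-\dt\CM$ preserves triangles and
coproducts. So if it sends a set of objects into a localizing subcategory
$\CL$, it sends the localizing subcategory they generate into $\CL$ as well. A
localizing subcategory $\CL \subset \D_\qct(\FX)$ is \emph{rigid} when
$-\dt\CM$ sends $\CL$ into itself for all $\CM \in \D_\qct(\FX)$.
\end{parag}

\begin{parag}\label{unit}\textbf{The unit.}
Put $\CO'_\FX := \R\varGamma'_\FX\CO_\FX$. This complex has the following
standard properties.
\begin{enumerate}
\item[(a)] Its homology sheaves lie in $\CA_\qct(\FX)$, and only finitely many
are non-zero.
\item[(b)] The canonical map $\CO'_\FX \dt \CM \to \CM$ is an isomorphism for
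$\CM \in \D_\qct(\FX)$.
\end{enumerate}
On an ordinary scheme $\CO'_\FX = \CO_\FX$ and there is nothing to check. We
recall the reason in general. The $i$-th homology of $\CO'_\FX$ is
$\varinjlim_n \sext^i_{\CO_\FX}(\CO_\FX/\CI^n,\CO_\FX)$, a direct limit of
coherent torsion sheaves. As $\FX$ is quasi-compact, the remaining claims are
local, so let $\FX$ be affine and let $t_1,\dots,t_r$ generate $\CI$. Then
$\CO'_\FX \to \CO_\FX$ is identified with the projection of the stable Koszul
complex
\[
\CC := \bigotimes_{j=1}^r \bigl(\CO_\FX \to \CO_\FX[1/t_j]\bigr),
\]
which lives in degrees $0,\dots,r$, onto $\CC^0 = \CO_\FX$
(\cite[Lemma 3.1.1]{AJL1}; see also the proof of
\cite[Proposition 5.2.1]{AJL2}). This gives (a). The other terms of $\CC$ are
sums of flat sheaves $\CO_\FX[1/t]$ with $t$ a section of $\CI$. Tensoring with
such a sheaf kills every complex with torsion homology, which gives (b).
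\end{parag}

\section{Skyscraper sheaves and residue fields}

\begin{parag}\label{sky}\textbf{Skyscraper sheaves.}
Let $x \in \FX$ and let $N$ be an $\CO_x$-module. Denote by $s_x(N)$ the
$\CO_\FX$-module whose sections are $N$ on the open sets that contain $x$, and
$0$ on the others. Its stalk at $y$ is $N$ if $y \in \overline{\{x\}}$, and $0$
otherwise. Hence the functor $s_x$ is exact and preserves coproducts. For every
$\CO_\FX$-module $\CF$, taking germs at $x$ defines a natural map
\[
u \colon \CF \lto s_x(\CF_x).
\]
Its stalk at $y \in \overline{\{x\}}$ is the canonical map $\CF_y \to \CF_x$;
in particular $u_x$ is the identity.

Set $\CK(x) := s_x(\kappa(x))$. This is the direct image of the structure sheaf
under $\spec\kappa(x) \to X_0$, so it is a quasi-coherent
$\CO_\FX/\CI$-module. Locally it is therefore the cokernel of a map between
coproducts of copies of $\CO_\FX/\CI$, and $\CK(x) \in \CA_\qct(\FX)$ by
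\ref{tors}(a).
\end{parag}

\begin{lem}\label{field}
For $x \in \FX$ and $\CM \in \D_\qct(\FX)$, the complex $\CK(x) \dt \CM$ is
isomorphic to a coproduct, possibly empty, of shifts of $\CK(x)$.
\end{lem}

\begin{proof}
We may take $\CM$ to be K-flat. A complex of $\kappa(x)$-vector spaces is
quasi-isomorphic to a coproduct of shifts of $\kappa(x)$, so by \ref{sky} it
suffices to show that
\[
u \colon \CK(x) \otimes_{\CO_\FX} \CM \lto
s_x\bigl(\kappa(x) \otimes_{\CO_x} \CM_x\bigr)
\]
is a quasi-isomorphism. Outside $\overline{\{x\}}$ both sides vanish. At
$y \in \overline{\{x\}}$, the map $u_y$ is obtained by applying
$\kappa(x) \otimes_{\CO_x} -$ to the map of K-flat complexes
\[
v \colon \CO_x \otimes_{\CO_y} \CM_y \lto \CM_x .
\]
So we have only to see that $v$ is a quasi-isomorphism.

Note that $\CO_x$ is flat over $\CO_y$. Indeed, a noetherian affine
neighborhood $\spf A$ of $y$ contains $x$, and $\CO_x$ is flat over $A$, being
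a direct limit of completions of localizations of $A$; and $\CO_y$ is the
direct limit of these rings $A$. Thus $H^i(v)$ is the canonical map
$\CO_x \otimes_{\CO_y} \CG_y \to \CG_x$ for the quasi-coherent sheaf
$\CG = \CH^i(\CM)$. This map is bijective for free sheaves, both sides are
right exact in $\CG$, and near $y$ the sheaf $\CG$ is the cokernel of a map of
free sheaves. Hence $H^i(v)$ is bijective.
\end{proof}

Following Foxby \cite{Fo}, define the \emph{small support} of
$\CM \in \D_\qct(\FX)$ by
\[
\supp\CM := \{x \in \FX \mid \CK(x) \dt \CM \neq 0\}.
\]

\begin{cor}\label{point}
For every $x \in \FX$ we have $\supp\CK(x) = \{x\}$.
\end{cor}

\begin{proof}
The stalk at $x$ of $\CH^0(\CK(x) \dt \CK(x))$ is $\kappa(x) \neq 0$. Suppose
that $\CK(y) \dt \CK(x) \neq 0$. By Lemma~\ref{field}, a non-zero homology
sheaf of this complex is both a sum of copies of $\CK(y)$ and a sum of copies
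of $\CK(x)$. Comparing supports gives $\overline{\{y\}} = \overline{\{x\}}$, so
$y = x$.
\end{proof}

\section{D\'evissage and classification}

For a subset $Z \subset \FX$, let $\CL_Z \subset \D_\qct(\FX)$ be the
localizing subcategory generated by the sheaves $\CK(x)$ with $x \in Z$.

\begin{lem}\label{coh}
Let $\CL \subset \D(\FX)$ be a localizing subcategory and $Z \subset \FX$ any
subset. If $\CL$ contains all coherent torsion sheaves with support in $Z$,
then it contains every $\CF \in \CA_\qct(\FX)$ with support in $Z$.
\end{lem}

\begin{proof}
Let $\CP^0$ be the coproduct of all the coherent submodules of $\CF$. It
belongs to $\CL$, and $\CP^0 \to \CF$ is surjective by \ref{tors}(b). The
kernel is again in $\CA_\qct(\FX)$ and has support in $Z$. Iterating, we get a
resolution $\cdots \to \CP^{-1} \to \CP^0$ of $\CF$ by sheaves in $\CL$. So
$\CF \in \CL$ by \ref{loc}.
\end{proof}

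\begin{prop}\label{gen}
The subcategory $\CL_\FX$ contains every quasi-coherent torsion sheaf. In
particular, $\CO'_\FX \in \CL_\FX$.
\end{prop}

\begin{proof}
The second assertion follows from the first by \ref{unit}(a). For the first, it
is enough by Lemma~\ref{coh} to treat a coherent torsion sheaf $\CF \neq 0$.
Let $Y := \Supp\CF$. By noetherian induction, we may assume that $\CL_\FX$
contains every coherent torsion sheaf whose support is a proper subset of $Y$.
Let $y$ be the generic point of an irreducible component of $Y$, and consider
the exact sequence
\[
0 \lto \Ker u \lto \CF \overset{u}{\lto} s_y(\CF_y) \lto \Coker u \lto 0 .
\]

A power of $\CI$ annihilates $\CF$, so $\CF$ is a coherent sheaf on one of the
noetherian schemes $X_n$. Its stalk at the generic point $y$ of its support
therefore has finite length. Since $s_y$ is exact, $s_y(\CF_y)$ has a finite
filtration with all quotients isomorphic to $\CK(y)$. Hence it belongs both to
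$\CA_\qct(\FX)$ and to $\CL_\FX$.

It follows that $\Ker u$ and $\Coker u$ are in $\CA_\qct(\FX)$. They have
support in $Y \setminus \{y\}$, because the source and target of $u$ have
support in $Y$ and $u_y$ is bijective. By the induction hypothesis and
Lemma~\ref{coh}, applied to $Z = Y \setminus \{y\}$, both lie in $\CL_\FX$. The
exact sequence now gives first $\Img u \in \CL_\FX$ and then
$\CF \in \CL_\FX$.
\end{proof}

\begin{thm}\label{main}
Let $\FX$ be a noetherian formal scheme. The assignments
\[
Z \longmapsto \CL_Z \qquad\text{and}\qquad
\CL \longmapsto \psi(\CL) := \{x \in \FX \mid \CK(x) \in \CL\}
\]
are mutually inverse bijections between the subsets of $\FX$ and the rigid
localizing subcategories of $\D_\qct(\FX)$. Moreover,
\begin{equation}\label{descr}
\CL_Z = \{\CM \in \D_\qct(\FX) \mid \supp\CM \subset Z\}.
\end{equation}
\end{thm}

\begin{proof}
We use \ref{tens} throughout. Let $Z \subset \FX$ and $\CM \in \D_\qct(\FX)$.
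By Lemma~\ref{field}, the functor $-\dt\CM$ sends the generators of $\CL_Z$
into $\CL_Z$, so $\CL_Z$ is rigid.

If $\supp\CM \subset Z$, the same functor also kills $\CK(x)$ for
$x \notin Z$, so it sends all of $\CL_\FX$ into $\CL_Z$. By
Proposition~\ref{gen} and \ref{unit}(b), we get
$\CM \cong \CO'_\FX \dt \CM \in \CL_Z$. Conversely, for $x \notin Z$ the
functor $\CK(x) \dt -$ kills the generators of $\CL_Z$ by
Corollary~\ref{point}, hence all of $\CL_Z$. This proves \eqref{descr}. Taking
$\CM = \CK(x)$ in \eqref{descr} and using Corollary~\ref{point}, we see that
$\psi(\CL_Z) = Z$.

Finally, let $\CL$ be a rigid localizing subcategory. Clearly
$\CL_{\psi(\CL)} \subset \CL$. If $\CM \in \CL$ and $x \in \supp\CM$, then
$\CK(x) \dt \CM$ belongs to $\CL$, and by Lemma~\ref{field} it has a shift of
$\CK(x)$ as a direct summand. So $x \in \psi(\CL)$. Thus
$\supp\CM \subset \psi(\CL)$, and $\CM \in \CL_{\psi(\CL)}$ by \eqref{descr}.
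\end{proof}

\begin{rem}
This is the same bijection as in \cite[Theorem 4.12]{AJS2}. There $\CK(x)$ is
defined as the derived direct image of the residue field sheaf of
$\spf\widehat{\CO}_x$. That sheaf is flasque, so its derived direct image is
the skyscraper of \ref{sky}. The subset attached there to $\CL$ is
$\bigcup_{\CM \in \CL}\supp\CM$, which equals $\psi(\CL)$ by \eqref{descr} and
Corollary~\ref{point}.
\end{rem}

\begin{cor}
On a noetherian scheme $X$, the rigid localizing subcategories of $\D_\qc(X)$
are classified by the subsets of $X$. For a commutative noetherian ring $A$,
all localizing subcategories of $\D(A)$ are classified by the subsets of
$\spec A$.
\end{cor}

\begin{proof}
The first statement is the case $\CI = 0$ of the theorem. For the second,
sheafification is an equivalence $\D(A) \to \D_\qc(\spec A)$
\cite[Corollary 5.5]{BN} compatible with tensor products, so we need only see
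that every localizing $\CL \subset \D(A)$ is rigid. For $M \in \CL$, the
functor $-\dt_A M$ sends $A$ into $\CL$, and $A$ generates $\D(A)$ as a
localizing subcategory.
\end{proof}

\end{document}
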